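\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\om}{\Omega}
\newcommand{\s}{\Sigma}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Ph}{Ph}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\colim}{colim}

\title{On phantom maps into co-H-spaces and spaces of finite category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schwass proved that a nilpotent co-H-space of finite type with rational homology above degree one receives essential phantom maps, and asked whether this extends to spaces of finite Lusternik--Schnirelmann category. We remove nilpotence and finite type from his theorem and specify the domain: a countable co-H-space $Y$ for which $H_{m+1}(Y;\ZZ)/\mathrm{torsion}$ is not divisible, $m\geq1$, receives uncountably many phantom maps from $\CP^\infty$ or from $K(\ZZ,2m)$. In particular the theorem holds at every prime. We then settle his question for simply-connected spaces. The answer is negative for every value $n\geq 2$ of the category, and Berstein--Hilton Hopf invariants determine exactly which rational homotopy types contain a counterexample of category at most $n$.
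\end{abstract}

\maketitle

\section{Introduction}

Unless we say otherwise, spaces and maps are pointed and spaces have CW homotopy type. A map $X\to Y$ is a \textbf{phantom map} if its restriction to each skeleton $X_n$ is nullhomotopic, and $\Ph(X,Y)$ denotes the set of homotopy classes of such maps. A space has \textbf{finite type} (over $\ZZ$, or over $\ZZ_{(p)}$) if its reduced homology groups and its homotopy groups are finitely generated (over that ring). A \textbf{finite type domain} is a connected CW complex with finitely generated homology groups. We call $Y$ \textbf{phantom-free} if $\Ph(X,Y)=\ast$ for all finite type domains $X$.

Eilenberg--MacLane spaces are phantom-free, while spaces built by cofibrations tend not to be. An early instance is Gray's essential phantom map $\CP^\infty\to S^3$ \cite{Gray}. Iriye \cite{Iriye} found essential phantom maps into rationally nontrivial suspensions of finite type, using Morava K-theory. Schwass extended this to co-H-spaces by means of loop space decompositions.

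\begin{thm}[{\cite[Theorem 1.3]{Schwass}}]\label{thmSchwass}
A nilpotent co-H-space $Y$ of finite type with $H_i(Y;\QQ)\neq0$ for some $i>1$ is not phantom-free.
\end{thm}

The proof localizes at a large prime depending on $Y$. At a prescribed prime there are partial results. A criterion of Iriye, in the form recorded in \cite[Section 3]{Schwass}, applies to $\s X$ when $X$ has an odd-dimensional spherical homology class of infinite order, or an even-dimensional cohomology class whose square has infinite order. Schwass deduces from it the case of a wedge of two rationally nontrivial spaces.

Our main result needs no such conditions, no nilpotence and no finite generation. It also names the domain.

\begin{thm}\label{thmMain}
Suppose $Y$ is a connected co-H-space with countable homotopy groups, and that $H_{m+1}(Y;\ZZ)/\mathrm{torsion}$ is not divisible for some $m\geq1$. Then at least one of
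\[
\Ph(\CP^\infty,Y)\qquad\text{and}\qquad\Ph(K(\ZZ,2m),Y)
\]
is uncountable. If $m$ is odd, the second one is.
\end{thm}

The homological hypothesis holds if $H_{m+1}(Y;\QQ)\neq0$ and the one group $H_{m+1}(Y;\ZZ)$ is finitely generated over a proper subring of $\QQ$. So Theorem \ref{thmMain} contains Theorem \ref{thmSchwass} and its $p$-local analogue for every prime $p$.

Co-H-spaces are the spaces of Lusternik--Schnirelmann category at most one, which led Schwass to the following question. We state it for simply-connected spaces, the setting of his paper, since otherwise a torus is a counterexample.

\begin{que}[{\cite[Question 1.4]{Schwass}}]\label{que}
Let $Y$ be simply-connected, of finite type and rationally nontrivial, with $\cat(Y)=n<\infty$. Must $Y$ receive an essential phantom map from a finite type domain?
\end{que}

The answer is yes for finite complexes, by Zabrodsky \cite{Zab}. It is also yes for spaces built in finitely many steps by attaching cones on finite type wedges of spheres \cite{Schwass2}. The general case turns out to be governed by Hopf invariants. Recall that $\cat(Y)\leq n$ if and only if the Ganea fibration $F_n(Y)\to G_n(Y)\to Y$ has a section $s$, and that such a section defines a Berstein--Hilton Hopf invariant $\HH_s:\pi_\ast(Y)\to\pi_\ast(F_n(Y))$.

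\begin{thm}\label{thmHopf}
Suppose $Y$ is simply-connected and of finite type over $\ZZ$ or $\ZZ_{(p)}$, and let $s$ be a section of $G_n(Y)\to Y$, $n\geq1$. If $\HH_s(\alpha)$ has infinite order for some $\alpha\in\pi_{m+1}(Y)$, then $\Ph(K(\ZZ,m),Y)$ is uncountable.
\end{thm}

These two theorems account for everything that category and rational homotopy type can force.

\begin{thm}\label{thmClass}
Let $Z$ be a noncontractible simply-connected rational space with finite Betti numbers, and let $\cat(Z)\leq n<\infty$. The following are equivalent.
\begin{enumerate}
\item There is a phantom-free, simply-connected space $Y$ of finite type with $\cat(Y)\leq n$ whose rationalization is $Z$.
\item $n\geq2$, and $G_n(Z)\to Z$ has a section $t$ with $\HH_t=0$ on $\pi_\ast(Z)$.
\end{enumerate}
Both conditions hold whenever $n>\cat(Z)$.
\end{thm}

In particular, Question \ref{que} has a negative answer for every $n\geq2$. For $n=2$ there is a very simple counterexample, Example \ref{exCatTwo}.

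The positive results have a common source. For a finite $p$-group $P$, Lannes' theory shows that a map $\s BP\to\s L$, with $L$ a suitable Postnikov piece, acts on cohomology as a linear combination of suspensions. Such a map therefore remembers something of the cup products of $L$. We use this in place of Morava K-theory and loop space decompositions.

Section \ref{secPrelim} collects background, and Section \ref{secDesusp} develops the tool just described. Theorem \ref{thmMain} is proved in Section \ref{secMain}, and Theorems \ref{thmHopf} and \ref{thmClass} in Section \ref{secCat}. Section \ref{secEx} contains examples.

\section{Preliminaries}\label{secPrelim}

We write $\ZZ_p$ for the $p$-adic integers, $\sigma$ for the suspension isomorphism in cohomology, and $\iota$ for the fundamental class of an Eilenberg--MacLane space. Each $K(\ZZ,l)$ is given a CW structure with finite skeleta.

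Three classical facts are used freely.
\begin{itemize}
\item A simply-connected suspension is rationally a wedge of spheres.
\item The rational Hurewicz map of a loop space is injective, and it takes Samelson products to graded commutators.
\item For connected $W$, the algebra $H_\ast(\om\s W;\QQ)$ is the tensor algebra on $\tilde H_\ast(W;\QQ)$. The adjoint James--Hopf map $J_i:\s\om\s W\to\s W^{\wedge i}$ induces the projection onto tensors of length $i$ \cite{James}.
\end{itemize}

\subsection{Background on Phantom Maps}

\begin{thm}[\cite{BK,MM}]\label{thmML}
There is a bijection $\Ph(X,Y)\cong\lim^1[X_n,\om Y]$. For a tower of countable groups, $\lim^1$ is trivial if the Mittag-Leffler condition holds, and uncountable otherwise.
\end{thm}

\begin{thm}[\cite{MR}]\label{thmMR}
A simply-connected space $Y$ of finite type is phantom-free if and only if there is a rational equivalence $\prod_i K(\ZZ,m_i)\to\om Y$.
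\end{thm}

The argument behind one direction of Theorem \ref{thmMR} requires very little of $Y$.

\begin{lem}\label{lemExt}
Let $K=K(\ZZ,l)$, and let $d>0$ satisfy $H_d(K;\QQ)\neq0$. Suppose that $Y$ has countable homotopy groups and that $\Ph(K,Y)$ is countable. Then for each $\alpha\in\pi_d(\om Y)$ there is a map $f:K\to\om Y$ such that $f_\ast H_d(K;\QQ)$ contains the Hurewicz image of $\alpha$. If $d=l$, we may take $f$ to restrict to a nonzero multiple of $\alpha$ on the bottom sphere.
\end{lem}

\begin{proof}
The groups $[K_n,\om Y]$ are countable, so they form a Mittag-Leffler tower. The stable images of such a tower surject onto one another. Hence there is $N\geq d+1$ such that every map $K_{d+1}\to\om Y$ which extends over $K_N$ also extends over $K$.

By Serre \cite{Serre}, an odd-dimensional integral cohomology class of a finite complex has a nonzero multiple induced by a map to a sphere. Apply this to $K_N$ if $d$ is odd, and to $\s K_N$ if $d$ is even. In both cases we get a map $K_N\to\om S^{d+1}$ which is nonzero on $H_d(-;\QQ)$. Compose it with the loop map $\om S^{d+1}\to\om Y$ extending $\alpha$, restrict to $K_{d+1}$, and extend over $K$.
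\end{proof}

\subsection{Ganea Fibrations and Hopf Invariants}

A reference for this material is \cite{CLOT}; the invariants go back to \cite{BH}. Let $G_n(Y)\to Y$ be the fiberwise join of $n+1$ copies of the path fibration, $n\geq1$. It is functorial in $Y$, with fiber
\[
F_n(Y)\simeq\s^n(\om Y)^{\wedge(n+1)}.
\]
The projection $G_1(Y)\to Y$ is equivalent to the evaluation map $\s\om Y\to Y$. There are natural inclusions $G_n(Y)\subseteq G_{n+1}(Y)$, and the induced maps $F_n(Y)\to F_{n+1}(Y)$ are nullhomotopic. On simply-connected spaces these constructions commute with rationalization. The formula for the fiber shows that $F_n$ takes a $k$-connected map of simply-connected spaces to a $(k+2n-1)$-connected map.

A map $f:\s W\to Y$ has a canonical lift $\tilde f:\s W\to\s\om Y\to G_n(Y)$, obtained by suspending its adjoint. The projection $\om G_n(Y)\to\om Y$ has a section, so
\[
1\to[\s W,F_n(Y)]\to[\s W,G_n(Y)]\to[\s W,Y]\to1
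\]
is exact. Given a section $s$ of $G_n(Y)\to Y$, the \textbf{Hopf invariant} of $f$ is
\[
\HH_s(f)=sf-\tilde f\in[\s W,F_n(Y)].
\]
It satisfies $\HH_s(f\circ\s g)=\HH_s(f)\circ\s g$, and it is a homomorphism on $\pi_k(Y)$ for $k\geq2$.

\subsection{Lannes' Functor}

Fix a prime $p$ and let $V=\ZZ/p$. Cohomology with no coefficients displayed is taken mod $p$. Mapping spaces written $\map(-,-)$ are unpointed. A space is \textbf{$p$-finite} if it has finitely many components, each with finitely many nonzero homotopy groups, all of them finite $p$-groups. Let $T$ be the left adjoint of $H^\ast BV\otimes-$ on the category of unstable modules over the Steenrod algebra.

\begin{thm}[\cite{Lannes}; see also \cite{Morel}]\label{thmLannes}
The functor $T$ is exact and commutes with suspension and with colimits. If $X$ is $p$-finite, then so is $\map(BV,X)$, and the map $TH^\ast X\to H^\ast\map(BV,X)$ adjoint to evaluation is an isomorphism.
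\end{thm}

\section{Desuspension Methods in Phantom Map Theory}\label{secDesusp}

In this section we find restrictions on maps from $\s K(\ZZ,l)$ into a suspension. Lemma \ref{lemExt} will turn them into phantom maps.

\begin{thm}[Desuspension Theorem]\label{thmDesusp}
Let $P$ be a finite $p$-group, $L$ a connected $p$-finite space, and $\Lambda=\ZZ/p^r$. For every map $f:\s BP\to\s L$ there are finitely many integers $c_i$ and maps $g_i:BP\to L$ such that
\[
f^\ast\sigma x=\sum_i c_i\,\sigma g_i^\ast x\qquad\text{for all }x\in\tilde H^\ast(L;\Lambda).
\]
\end{thm}

The reason is that $\map(BP,-)$ commutes with suspension in $p$-profinite homotopy theory. This is a case of the atomicity theorem in Lurie's lectures \cite[Lectures 28--29]{Lurie}. We derive the form we need from Theorem \ref{thmLannes}.

An \textbf{approximation} of a space $W$ is a tower $\{X_j\}$ of $p$-finite spaces with compatible maps $W\to X_j$ inducing $\colim H^\ast X_j\cong H^\ast W$. Let $SL$ be the double mapping cylinder of $\ast\leftarrow L\to\ast$. Spaces in the next lemma are unpointed.

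\begin{lem}\label{lemAtomic}
Let a finite $p$-group $P$ act on a $p$-finite space $L$, and let $SL\to\{X_j\}$ be an approximation consisting of $P$-spaces and $P$-maps. Then $L^{hP}$ is $p$-finite and $S(L^{hP})\to\{X_j^{hP}\}$ is an approximation.
\end{lem}

\begin{proof}
If $V\subseteq P$ is central of order $p$, then $X^{hP}\simeq(X^{hV})^{h(P/V)}$ naturally. By induction on $|P|$ we may therefore assume $P=V$. Put $B=BV$ and $X^B=\map(B,X)$. If $X$ is a $p$-finite $V$-space, then $X_{hV}$ is $p$-finite. So is $X^{hV}$, since it is the fiber of $(X_{hV})^B\to B^B$ over the identity.

We use the following observation twice.
\begin{itemize}
\item[($\ast$)] For a diagram $W\to\{W_j\}$ of spaces over $BV$, the graded group $\colim H^\ast(W_j,W)$ vanishes if and only if the corresponding group $R^\ast$ for the homotopy fibers vanishes.
\end{itemize}
Indeed, the colimit of the relative Serre spectral sequences has $E_2=H^\ast(V;R^\ast)$. If $R^k$ is the lowest nonzero group, then $H^0(V;R^k)$ survives, and it is nonzero because $V$ is a $p$-group.

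By ($\ast$), $(SL)_{hV}\to\{(X_j)_{hV}\}$ is an approximation. Its source is the double mapping cylinder of $B\leftarrow L_{hV}\to B$. Let $D$ be the double mapping cylinder of $B^B\leftarrow(L_{hV})^B\to B^B$. Evaluation $B\times D\to(SL)_{hV}$ induces a map of Mayer--Vietoris sequences. Theorem \ref{thmLannes} and the five lemma then give $TH^\ast(SL)_{hV}\cong H^\ast D$. Consequently
\[
\colim H^\ast\big(((X_j)_{hV})^B\big)\cong\colim TH^\ast(X_j)_{hV}\cong TH^\ast(SL)_{hV}\cong H^\ast D,
\]
and $D\to\{((X_j)_{hV})^B\}$ is an approximation.

All these spaces lie over $B^B$. Restrict them to the component of the identity, which is equivalent to $BV$; on cohomology this passes to a direct summand. The homotopy fibers are $S(L^{hV})$ and the $X_j^{hV}$, so ($\ast$) completes the proof.
\end{proof}

\begin{proof}[Proof of the Desuspension Theorem]
The space $\s L$ is simply-connected and its reduced homology groups are finite $p$-groups. Its Postnikov sections $X_j$ therefore form an approximation of $SL\simeq\s L$. Put $M=\map(BP,L)$ and $N_j=\map(BP,X_j)$. By Lemma \ref{lemAtomic} with trivial actions, $SM\to\{N_j\}$ is an approximation. By induction on $r$,
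\[
\colim H^1(N_j;\Lambda)\cong H^1(SM;\Lambda).
\]

The adjoint of $f$ gives compatible loops $\gamma_j$ in the $N_j$. Evaluation on them is a linear form on the left-hand side. Since $H_1(SM;\ZZ)$ is free of finite rank, this form is evaluation on a cycle $\mu=\sum c_i[g_i]$. Here $[g_i]$ is the path through $g_i\in M$ joining the two cone points, and we may take the $g_i$ to be pointed because $L$ is connected. Linear forms separate the elements of a $\Lambda$-module, so $\mu$ maps to the class of $\gamma_j$ in $H_1(N_j;\Lambda)$ for each $j$. Note that $[g_i]$ maps to the loop adjoint to $\s g_i$.

Given $x$, the class $\sigma x$ comes from some $X_j$. Pull it back along the evaluation $N_j\times BP\to X_j$. Up to a common sign, the slant product of the result with $\gamma_j$ is $\sigma^{-1}f^\ast\sigma x$, and its slant product with the image of $\mu$ is $\sum c_ig_i^\ast x$.
\end{proof}

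We now test maps out of $\s K(\ZZ,l)$ on finite abelian groups.

\begin{thm}[Product-Length Theorem]\label{thmLength}
Let $l\geq2$ and $i,j\geq1$, and let
\[
f:\s K(\ZZ,l)\to\s(X_1\wedge\dots\wedge X_i)
\]
be any map. Suppose the pullback of $z\in H^{jl}(X_1\wedge\dots\wedge X_i;\ZZ_p)$ to $X=X_1\times\dots\times X_i$ is a product of more than $j$ classes of positive degree. Then $f^\ast\sigma z$ has finite order.
\end{thm}

\begin{proof}
The map $\s X\to\s(X_1\wedge\dots\wedge X_i)$ has a homotopy section. So we may assume that $f$ maps to $\s X$ and that $z=z_0z_1\cdots z_j$ with all degrees $|z_k|>0$. If $l$ is odd and $j>1$, then $H^{jl}(K(\ZZ,l);\ZZ_p)$ is finite and we are done. Otherwise $\iota^j$ spans this group rationally, so
\[
c\,f^\ast\sigma z=d\,\sigma\iota^j
\]
for some nonzero integer $c$ and some $d\in\ZZ_p$. We show that $d=0$.

Let $q$ be a power of $p$, and let $P=(\ZZ/q)^{j(l-1)}$. Denote the coordinates by $e_{ab}\in H^1(BP;\ZZ/q)$, where $1\leq a\leq j$ and $1\leq b\leq l-1$. Put $x_{ab}=\beta e_{ab}$, where $\beta$ is the mod $q$ Bockstein. Then $H^\ast(BP;\ZZ/q)$ is a free module over $(\ZZ/q)[x_{ab}]$ on the square-free monomials in the $e_{ab}$. The ideal $I$ generated by the $x_{ab}$ is the kernel of pullback to the torus $B\ZZ^{j(l-1)}$.

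The class
\[
u=\sum_{a=1}^j\beta(e_{a1}\cdots e_{a,l-1})\in H^l(BP;\ZZ/q)
\]
is the reduction of an integral class, so it is induced by a map $BP\to K(\ZZ,l)$. Since $\beta$ is a derivation, and $l$ is even or $j=1$, the basis element
\[
\prod_{a=1}^j x_{a1}e_{a2}\cdots e_{a,l-1}
\]
has coefficient $\pm j!$ in $u^j$. Its coefficient in any element of $I^{j+1}$ is zero.

Let $q'=q|P|$. The reductions of the $z_k$ define a map $X\to L=\prod_kK(\ZZ/q',|z_k|)$. Apply the Desuspension Theorem with $\Lambda=\ZZ/q$ to
\[
\s BP\to\s K(\ZZ,l)\xrightarrow{f}\s X\to\s L
\]
and to the product of the fundamental classes of $L$. It expresses $du^j$ as a linear combination of products of $j+1$ classes, each the mod $q$ reduction of some $y\in\tilde H^\ast(BP;\ZZ/q')$. Such a $y$ is killed by $|P|$. Its pullback to the torus lies in a free $\ZZ/q'$-module, and is therefore divisible by $q$. Thus the reduction of $y$ lies in $I$.

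It follows that $du^j\in I^{j+1}$, so $q$ divides $j!\,d$. Since $q$ was an arbitrary power of $p$, we get $d=0$.
\end{proof}

\begin{cor}\label{corJoin}
Let $A$ and $B$ be connected spaces whose homology groups with $\ZZ_{(p)}$ coefficients are finitely generated over $\ZZ_{(p)}$. Then every map $\s K(\ZZ,l)\to\s(A\wedge B)$ restricts to an element of finite order on the bottom sphere $S^{l+1}$.
\end{cor}

\begin{proof}
The target is $2$-connected, so we may assume $l\geq2$. Put $W=A\wedge B$. If the restriction has infinite order, then the adjoint $K(\ZZ,l)\to\om\s W$ is nonzero on $H_l(-;\QQ)$. Suspending and composing with a suitable $J_i$ gives a map $\s K(\ZZ,l)\to\s W^{\wedge i}$ which is nonzero on $H_{l+1}(-;\QQ)$. But $H^l(W^{\wedge i};\QQ)$ is spanned by external products of $2i$ classes of positive degree with $\ZZ_{(p)}$ coefficients. This contradicts the Product-Length Theorem for $j=1$.
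\end{proof}

\section{Proof of Theorem \ref{thmMain}}\label{secMain}

Let $Y$ and $m$ be as in the theorem. Choose a prime $p$ such that $A=H_{m+1}(Y;\ZZ)/\mathrm{torsion}$ is not $p$-divisible. Each $A/p^rA$ is a free $\ZZ/p^r$-module, so a nonzero map $A\to\ZZ/p$ lifts step by step to a nonzero map $A\to\ZZ_p$.

Call a class in $H^\ast(Y;\ZZ_p)$ \textbf{visible} if it pairs nontrivially with $H_\ast(Y;\ZZ)$. By the universal coefficient theorem there is a visible class $w\in H^{m+1}(Y;\ZZ_p)$.

Since $Y$ is a co-H-space, the evaluation map has a homotopy section $s:Y\to\s\om Y$ \cite{Ganea}. The space $\s\om Y$ is a wedge of circles and a simply-connected suspension. Hence the rational Hurewicz map of its retract $Y$ is onto in degrees above one. In these degrees every visible class is therefore nonzero on some homotopy class.

As in \cite{Schwass}, we compare $Y$ with a suspended Eilenberg--MacLane space. Put $L=K(\ZZ_p,m)$, with $\ZZ_p$ discrete, and define
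\[
\lambda=\s\om w\circ s:Y\to\s L,\qquad w_k=\lambda^\ast\sigma(\iota^k)\in H^{km+1}(Y;\ZZ_p).
\]
Then $w_1=w$ is visible, so Theorem \ref{thmMain} follows from the next two propositions.

\begin{prop}\label{propK}
Suppose $w_k$ is visible, where either $k\geq2$, or $k=1$ and $m$ is odd. Then $\Ph(K(\ZZ,2m),Y)$ is uncountable.
\end{prop}

\begin{proof}
For $\alpha\in\pi_\ast(\om Y)$, let $h_i(\alpha)\in\tilde H_\ast(L;\QQ)^{\otimes i}$ be the length $i$ component of the Hurewicz image of $\om\lambda\circ\alpha$. Pairings of these elements with $\ZZ_p$-cohomology classes take values in $\QQ_p$. Since $w_1$ and $w_k$ are visible, there are $\alpha_1\in\pi_m(\om Y)$ and $\alpha_k\in\pi_{km}(\om Y)$ such that $a=h_1(\alpha_1)$ and $b=h_1(\alpha_k)$ satisfy
\[
\langle\iota,a\rangle\neq0\qquad\text{and}\qquad\langle\iota^k,b\rangle\neq0.
\]
We define $\alpha$, $i$, $j$ and a class $z\in H^{2mj}(L^{\wedge i};\ZZ_p)$ by cases.

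\smallskip\noindent\textbf{Case I.} If $k$ is even, take $\alpha=\alpha_k$, $i=1$, $j=k/2$ and $z=\iota^k$.

\smallskip\noindent\textbf{Case II.} If $k$ is odd, let $\alpha$ be the Samelson product of $\alpha_1$ and $\alpha_k$, and take $i=2$, $j=(k+1)/2$ and $z=\iota\times\iota^k$. Up to sign,
\[
h_2(\alpha)=a\otimes b-(-1)^{m}\,b\otimes a .
\]
If $k>1$, the second term pairs trivially with $z$ for reasons of bidegree. If $k=1$, then $a=b$ and $m$ is odd, so the sum is $2a\otimes a$.

\smallskip
In both cases $\alpha\in\pi_{2mj}(\om Y)$, we have $\langle z,h_i(\alpha)\rangle\neq0$, and $z$ pulls back to a product of $2j$ classes of degree $m$ in $L^i$.

Suppose $\Ph(K(\ZZ,2m),Y)$ is countable. Lemma \ref{lemExt} gives $f:K(\ZZ,2m)\to\om Y$ whose image in rational homology contains the Hurewicz image of $\alpha$. Then
\[
J_i\circ\s(\om\lambda\circ f):\s K(\ZZ,2m)\to\s L^{\wedge i}
\]
pulls $\sigma z$ back to a class of infinite order. As $2j>j$, this contradicts the Product-Length Theorem.
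\end{proof}

For $m$ even it remains to find a visible higher power. In his treatment of rational odd spheres, for which he credits Iriye, Schwass does this with a Steenrod operation, after choosing a prime that does not divide a certain degree. The following argument works whatever that degree is.

\begin{prop}
If $m$ is even and $\Ph(\CP^\infty,Y)$ is countable, then $w_k$ is visible for some $k\geq2$.
\end{prop}

\begin{proof}
Lemma \ref{lemExt}, with $l=2$ and $d=m$, provides $f:\s\CP^\infty\to Y$ with $f^\ast w\neq0$. Let $v$ generate $H^m(\CP^\infty;\ZZ)$, and write $f^\ast w_k=d_k\,\sigma v^k$ with $d_k\in\ZZ_p$. Then $d_1\neq0$. If the conclusion fails, then $d_k=0$ for all $k\geq2$.

Let $q$ be a power of $p$, let $p^r$ be the $p$-part of $q!$, and put $P=\ZZ/p^r\subset S^1$. The group $H^{km}(BP;\ZZ/p^r)$ is cyclic of order $p^r$, generated by the restriction of $v^k$. Apply the Desuspension Theorem to
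\[
\s BP\to\s\CP^\infty\xrightarrow{f}Y\xrightarrow{\lambda}\s L\to\s K(\ZZ/p^r,m).
\]
Writing $g_i^\ast\iota=a_iv$ with $a_i\in\ZZ$, we obtain
\[
d_k\equiv\sum_ic_ia_i^k\pmod{p^r}\qquad\text{for all }k\geq1.
\]
The polynomial $x(x-1)\cdots(x-q+1)$ has no constant term, and its linear coefficient is $\pm(q-1)!$. Its values at integers are divisible by $q!$. Summing its values at the $a_i$ with weights $c_i$ gives $(q-1)!\,d_1\equiv0\pmod{p^r}$, that is, $q\mid d_1$. This holds for every $q$, contradicting $d_1\neq0$.
\end{proof}

\section{Proofs of Theorems \ref{thmHopf} and \ref{thmClass}}\label{secCat}

\begin{proof}[Proof of Theorem \ref{thmHopf}]
Suppose $\Ph(K(\ZZ,m),Y)$ is countable. By Lemma \ref{lemExt}, a nonzero multiple $N\alpha$ extends to a map $f:\s K(\ZZ,m)\to Y$. Then
\[
\HH_s(f):\s K(\ZZ,m)\to F_n(Y)\simeq\s\big(\om Y\wedge\s^{n-1}(\om Y)^{\wedge n}\big)
\]
restricts to $N\HH_s(\alpha)$ on the bottom sphere. This element has infinite order, contradicting Corollary \ref{corJoin}. (If $Y$ has finite type over $\ZZ$, any prime may be used.)
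\end{proof}

\begin{proof}[Proof of Theorem \ref{thmClass}]
If $n>\cat(Z)$, then $n\geq2$ and there is a section $t$ with values in $G_{n-1}(Z)$. Its Hopf invariants factor through the nullhomotopic map $F_{n-1}(Z)\to F_n(Z)$, so (2) holds.

Assume (1). Theorem \ref{thmMain} shows that $n\geq2$. Choose a section $s$ of $G_n(Y)\to Y$. By Theorem \ref{thmHopf}, every $\HH_s(\alpha)$ has finite order. The rationalization $t$ of $s$ therefore satisfies $\HH_t=0$, which is (2).

Now assume (2). We start from a wedge of suspended Eilenberg--MacLane spaces and attach cells, keeping a section compatible with $t$ at each stage.

For a simply-connected space $Y$ with a map $\phi:Y\to Z$, let $E(Y)$ be the space of pairs $(e,\omega)$ of the following kind. The point $e\in G_n(Y)$ lies over some $y\in Y$, and $\omega$ is a path from $G_n(\phi)(e)$ to $t\phi(y)$ in the fiber of $G_n(Z)$ over $\phi(y)$. Then $E(Y)\to Y$ is a fibration, natural for maps over $Z$. Its fiber $\Phi(Y)$ is the homotopy fiber of $F_n(\phi)$, and is simply-connected. A section of $E(Y)\to Y$ yields a section of $G_n(Y)\to Y$.

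\smallskip\noindent\textbf{Step 1: the initial space.}
Choose a basis $\beta_i\in\pi_{m_i+1}(Z)$ of $\pi_\ast(Z)$, and put $W=\bigvee_iK(\ZZ,m_i)$. Then $\s W$ is simply-connected with finite skeleta. It is rationally a wedge of spheres having the bottom spheres among its summands. So there is a map $\phi:\s W\to Z$ restricting to $\beta_i$ on the $i$th bottom sphere.

We claim that $\tilde\phi\simeq t\phi$. As $G_n(Z)$ is a rational space, it suffices to compare the two maps on homotopy groups. Let $C$ be the image of $\pi_\ast(G_1(Z))$ in $\pi_\ast(G_n(Z))$. The image of $\tilde\phi_\ast$ lies in $C$ by construction, and that of $(t\phi)_\ast$ does because $\HH_t=0$. Since $n\geq2$, the map $F_1(Z)\to F_n(Z)$ is nullhomotopic, so $C$ projects injectively to $\pi_\ast(Z)$. Both maps lift $\phi$, and the claim follows.

Choose a section $s$ of $G_n(\s W)\to\s W$ homotopic to the canonical lift of the identity. Then $G_n(\phi)s\simeq\tilde\phi\simeq t\phi$. The fibration of pointed mapping spaces
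\[
\map_\ast(\s W,G_n(Z))\to\map_\ast(\s W,Z)
\]
is a loop map with a homotopy section, so it is onto on $\pi_1$ at every basepoint. Hence $G_n(\phi)s$ and $t\phi$ are homotopic through lifts of $\phi$. Together with $s$, such a homotopy is a section of $E(\s W)\to\s W$.

\smallskip\noindent\textbf{Step 2: attaching cells.}
Let $k\geq2$. Suppose we have a simply-connected complex $Y\supseteq\s W$ with finite skeleta, an extension $\phi:Y\to Z$ which is an isomorphism on $\pi_{<k}\otimes\QQ$, and a section $\xi$ of $E(Y)$. Step 1 provides this for $k=2$. Since $\phi$ extends the map on $\s W$, it is onto on all rational homotopy groups.

Choose $\alpha_1,\dots,\alpha_r\in\pi_k(Y)$ forming a basis of the kernel of $\pi_k(\phi)\otimes\QQ$. Attach $(k+1)$-cells along them to form $Y'$, and extend $\phi$ over $Y'$. Regard $\xi$ as a section of $E(Y')$ defined over $Y$. The obstructions to extending it over the new cells are elements $o_1,\dots,o_r\in\pi_k(\Phi(Y'))$. The map $Y'\to Z$ is rationally $k$-connected, so $F_n(Y')\to F_n(Z)$ is rationally $(k+1)$-connected. Thus $\pi_k(\Phi(Y'))$ is a torsion group, and we may choose $N>0$ killing all the $o_i$.

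Form $Y''$ by attaching cells to $Y$ along $N\alpha_1,\dots,N\alpha_r$ instead. Let $\rho:Y''\to Y'$ be the identity on $Y$ and of degree $N$ on each new cell, and map $Y''$ to $Z$ through $\rho$. Since $\rho$ is $k$-connected, $F_n(\rho)$ is $(k+1)$-connected, and hence so is $\Phi(\rho)$. In particular
\[
\Phi(\rho)_\ast:\pi_k(\Phi(Y''))\to\pi_k(\Phi(Y'))
\]
is an isomorphism. By naturality it carries the obstructions for $Y''$ to the elements $No_i=0$. So $\xi$ extends to a section of $E(Y'')$. The map $Y''\to Z$ is an isomorphism on $\pi_{\leq k}\otimes\QQ$, and the induction continues.

\smallskip\noindent\textbf{Step 3: the union.}
Let $Y$ be the union of these complexes. It is simply-connected with finite skeleta, and $\phi:Y\to Z$ is a rationalization. The compatible sections show that $\cat(Y)\leq n$. The inclusions $\s K(\ZZ,m_i)\subseteq Y$ have adjoints $K(\ZZ,m_i)\to\om Y$. Multiplying these gives a map from the weak product of the $K(\ZZ,m_i)$ to $\om Y$, and it is a rational equivalence because the $\beta_i$ form a basis. The weak product is equivalent to the product, as only finitely many $m_i$ take each value. By Theorem \ref{thmMR}, $Y$ is phantom-free.
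\end{proof}

\section{Examples}\label{secEx}

We begin with a counterexample to Question \ref{que} which needs only Theorem \ref{thmMR} to show that it is phantom-free.

\begin{ex}\label{exCatTwo}
For each $k\geq2$ choose a map $S^{2k+1}\to\s\CP^\infty$ which is nonzero in homology, and let
\[
Y=\s\CP^\infty\cup e^6\cup e^8\cup\cdots
\]
be the cofiber of their wedge. Then $Y$ is $2$-connected and of finite type, it is rationally $S^3$, and $\cat(Y)\leq2$. The adjoint $\CP^\infty\to\om Y$ of the inclusion is a rational equivalence, so $Y$ is phantom-free. By Theorem \ref{thmMain}, its category is exactly $2$.
\end{ex}

When $n=\cat(Z)\geq2$, the conditions of Theorem \ref{thmClass} may hold or fail.

\begin{ex}
Let $Z$ be the rationalization of $(S^3)^n$, $n\geq2$, so that $\cat(Z)=n$. Its homotopy is concentrated in degree $3$ and $\pi_3(F_n(Z))=0$, so $\HH_t=0$ for every section $t$. Theorem \ref{thmClass} gives a phantom-free $Y$ of this rational type with $\cat(Y)\leq n$, and equality holds by cup-length. Thus Question \ref{que} fails for every $n\geq2$, even among spaces whose category equals their rational category.
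\end{ex}

\begin{ex}
Let $Y$ be simply-connected of finite type, with $\cat(Y)=n\geq1$ and $H^\ast(Y;\QQ)=\QQ[x]/(x^{n+1})$, where $|x|=2a$. Put $m=2a(n+1)-2$, and choose $\alpha\in\pi_{m+1}(Y)$ of infinite order. In the cofiber of any nonzero multiple of $\alpha$ we have $x^{n+1}\neq0$, so that cofiber has category greater than $n$. Attaching a cell along a class with zero Hopf invariant keeps the category at most $n$ \cite[Chapter 6]{CLOT}. Hence $\HH_s(\alpha)$ has infinite order for every section $s$, and $\Ph(K(\ZZ,m),Y)$ is uncountable.
\end{ex}

For co-H-spaces, Theorem \ref{thmHopf} supplies many domains besides those of Theorem \ref{thmMain}.

\begin{ex}
Let $Y$ be a simply-connected co-H-space of finite type over $\ZZ$ or $\ZZ_{(p)}$. Suppose $\alpha\in\pi_{m+1}(Y)$ has infinite order and zero rational Hurewicz image; for instance, $\alpha$ may be a Whitehead product of infinite order. Then $s\alpha$ is zero in $H_{m+1}(\s\om Y;\QQ)$, while $\tilde\alpha$ is not. So $\HH_s(\alpha)$ has infinite order, and $\Ph(K(\ZZ,m),Y)$ is uncountable.
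\end{ex}

Our last example concerns the form of Theorem \ref{thmMain}.

\begin{ex}
The divisibility hypothesis cannot be weakened to $H_{m+1}(Y;\QQ)\neq0$: the rational $3$-sphere is a countable co-H-space, and it is phantom-free because it is a $K(\QQ,3)$. The alternative $\CP^\infty$ cannot be omitted for even $m$. In that case $\pi_i(S^{m+1})$ is finite for $i>m+1$, so $\Ph(K(\ZZ,2m),S^{m+1})$ is $\lim^1$ of a tower of finite groups, and is trivial.
\end{ex}

\end{document}
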